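\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\pd}{\partial}
\newcommand{\KK}{\mathcal K}
\newcommand{\DD}{\mathcal D}

\begin{document}

\begin{center}
{\LARGE\bf Unimodular Gravity and General Relativity UV divergent contributions to scalar scattering at all loop orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the UV divergences of the S matrix of a massive $O(N)$ $\lambda\phi^4$ theory coupled to Unimodular Gravity or to General Relativity, at order $\kappa^2$ and at every loop order. The two theories give the same amplitudes at this order. At large $N$ we sum the divergences over all loops in closed form, and obtain the gauge independent gravitational correction to $\beta_\lambda$. For every finite $N$ we show that a redefinition of $\lambda$ removes this correction to all loop orders. The gravitational running of the other interactions can be removed too, unless $N=1$, $4$ or $10$, where one scheme independent number is left. We compute this number for $N=4$, the ungauged Higgs sector. It arises at two loops, does not vanish, and produces a term $\kappa^2 s\,\lambda\ln\lambda$ in the amplitude of $\phi+\phi\to\phi+\phi$.
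\end{abstract}

\section{Introduction}

Unimodular Gravity keeps the determinant of the metric fixed, so that the graviton has no coupling to the scalar potential, and in particular none to the vacuum energy \cite{Weinberg}. Its classical dynamics is nevertheless that of General Relativity. Formal path integral and BRST arguments indicate that the quantum theories agree as well \cite{Fiol,Padilla,deBrito,Kugo}. A difference in the beta functions of a non-minimally coupled scalar was reported in Ref.~\cite{Herrero}, but the quantity involved was later found to be gauge dependent \cite{deBrito}.

The same difficulty affects the proposal that gravity makes the quartic coupling asymptotically free \cite{Rodigast,Pietrykowski}; see Refs.~\cite{Anber,GM0}. Gonzalez-Martin and Martin \cite{GM} therefore turned to the S matrix. They found that the one-loop, order $\kappa^2m^2$ divergence of $\phi+\phi\to\phi+\phi$ is the same in the two theories, and that it comes only from diagrams which fall apart when the graviton line is cut. They concluded that the gravitational correction to $\beta_\lambda$ has no physical content. One-loop on-shell divergences of general massless theories were later obtained in Ref.~\cite{Baratella}. At two loops, the off-shell effective action of a massive scalar has been studied to second order in a constant background \cite{Jadav}.

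The aim of this paper is to find out what happens at all loop orders. We work at order $\kappa^2$, with $N$ real scalars and any non-minimal coupling. Our results are the following.
\begin{enumerate}
\item For every $N\geq1$, a redefinition $\lambda\to\lambda+\kappa^2m^2F(\lambda)$, with $F$ a formal power series, removes the gravitational correction to $\beta_\lambda$ at all loop orders. For $N\neq1,4,10$ the gravitational running of all the interactions can be removed in the same way. For $N=1,4,10$ exactly one coefficient cannot be changed. It occurs at five, two and four loops, respectively.
\item For $N=4$ this coefficient is non-zero, see (\ref{I4}). It comes from diagrams with the graviton inside a loop.
\item At large $N$, with conformal coupling, the counterterms are given to all loops by (\ref{UTT}) and (\ref{Utr}), and the running by (\ref{J}) and (\ref{dbeta}).
\end{enumerate}

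Result 1 uses the method of reduction of couplings \cite{Zimmermann}. Atance and Cort\'es \cite{Atance} applied that method to a massless real scalar coupled to gravity, and Anselmi \cite{Anselmi} gave the general conditions, on ratios of one-loop coefficients, under which it works. What we add is the solution of these conditions for the massive $O(N)$ model and the evaluation of an obstruction. Result 3 uses the bubble chain technique of Ref.~\cite{PMP}. We have not found these results in the literature.

Section 2 collects the Feynman rules. Section 3 contains the computations, and section 4 discusses them.

\section{Gravity coupled to $\lambda\phi^4$}

We use Euclidean signature and dimensional regularization with $n=4-2\eps$, so our $\eps$ is minus that of Ref.~\cite{GM}. We write $\int_k=\int d^nk/(2\pi)^n$, $\phi^2=\phi_i\phi_i$ and $\kappa^2=32\pi G$. The bare parameters are $M^2,\lambda_0,\xi_0,\rho_0$. The $\overline{\rm MS}$ mass and coupling are $m^2$ and $\lambda$, and $\alpha=\lambda/16\pi^2$.

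\subsection{General Relativity coupled to $\lambda\phi^4$}

The action is
\begin{equation}
\begin{aligned}
S&=\int d^nx\sqrt g\,\Big[-\frac2{\kappa^2}R+\frac12g^{\mu\nu}\pd_\mu\phi\cdot\pd_\nu\phi+\frac12\xi_0R\phi^2+V\Big],\\
V&=\rho_0+\frac12M^2\phi^2+\frac{\lambda_0}{4!}(\phi^2)^2 .
\end{aligned}
\label{action}
\end{equation}
With $g_{\mu\nu}=\delta_{\mu\nu}+\kappa h_{\mu\nu}$, the linear coupling is $-\frac\kappa2h_{\mu\nu}T_{\mu\nu}$, where
\begin{equation}
T_{\mu\nu}=\pd_\mu\phi\cdot\pd_\nu\phi-\delta_{\mu\nu}\big[\tfrac12(\pd\phi)^2+V\big]+\xi_0(\delta_{\mu\nu}\Box-\pd_\mu\pd_\nu)\phi^2 .
\end{equation}
We choose $\rho_0$ so that $\langle T_{\mu\nu}\rangle=0$, which makes flat space a solution. In the de Donder gauge the graviton propagator is
\begin{equation}
D^{\rm GR}_{\mu\nu\rho\sigma}=\frac1{k^2}\Big[\frac12(\delta_{\mu\rho}\delta_{\nu\sigma}+\delta_{\mu\sigma}\delta_{\nu\rho})-\frac{\delta_{\mu\nu}\delta_{\rho\sigma}}{n-2}\Big].
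\label{DGR}
\end{equation}
Other linear covariant gauges add longitudinal terms, meaning terms in which at least one index is carried by $k$.

\subsection{Unimodular Gravity coupled to $\lambda\phi^4$}

The action is (\ref{action}) evaluated on $\hat g_{\mu\nu}=g^{-1/n}g_{\mu\nu}$. The linear coupling is now $-\frac\kappa2\hat h_{\mu\nu}T_{\mu\nu}$, with $\hat h_{\mu\nu}$ the traceless part of $h_{\mu\nu}$. In the gauge of Refs.~\cite{Alvarez,GM}, the propagator of $\hat h_{\mu\nu}$ is
\begin{equation}
D^{\rm UG}_{\mu\nu\rho\sigma}=D^{\rm GR}_{\mu\nu\rho\sigma}+\frac2{n-2}\frac{k_\mu k_\nu\delta_{\rho\sigma}+\delta_{\mu\nu}k_\rho k_\sigma}{k^4}-\frac{2n}{n-2}\frac{k_\mu k_\nu k_\rho k_\sigma}{k^6}.
\label{DUG}
\end{equation}
The constant $\rho_0$ drops out of this theory, so we may give it the same value as before.

\section{Scalar scattering at order $\kappa^2$ and at all loop orders}

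\subsection{General Relativity and Unimodular Gravity contributions}

Consider an amplitude with external scalars only. At order $\kappa^2$, ghosts, graviton self-interactions and vertices with two gravitons appear only in scaleless tadpoles, which vanish. In either theory the gravitational correction is thus one insertion, in the flat space theory, of
\begin{equation}
\Delta S=-\frac{\kappa^2}8\int_kT_{\mu\nu}(-k)D_{\mu\nu\rho\sigma}(k)T_{\rho\sigma}(k).
\label{DS}
\end{equation}

We need a form of the equivalence theorem. Let $E_i=-\Box\phi_i+\pd_iV$. Let $F_i(x)$ be local, or of the form $A_i(x)\int d^ny\,K(x-y)B(y)$, with $A_i$ and $B$ local and $K$ homogeneous in momentum space. The Schwinger--Dyson equation gives
\begin{equation}
\Big\langle\int E\cdot F\;\phi(x_1)\cdots\phi(x_p)\Big\rangle=\sum_{q=1}^p\big\langle\phi(x_1)\cdots F(x_q)\cdots\phi(x_p)\big\rangle .
\label{SD}
\end{equation}
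The Jacobian term is absent because it consists of derivatives of $\delta$ and of $K$ at coincident points, which are scaleless integrals. We take the on-shell limit at generic $n$, which also regulates soft gravitons. Then a simple pole in the $q$-th leg arises only from graphs that are one-particle reducible in that leg. So (\ref{SD}) only changes the residue of the propagator, and this cancels in the LSZ formula. Insertions proportional to $E$ therefore do not contribute to the S matrix.

Now $\pd_\mu T_{\mu\nu}=-E\cdot\pd_\nu\phi$, so longitudinal terms in $D$ do not contribute. Comparing (\ref{DGR}) with (\ref{DUG}), we see that \emph{the two theories have the same regularized scalar amplitudes at order $\kappa^2$}. This holds at every loop order, for any number of legs and any $\xi_0$, and it includes the finite parts. It is what the general arguments of Refs.~\cite{Fiol,Padilla,deBrito,Kugo} lead one to expect.

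We may now choose the longitudinal terms at will. With $\theta_{\mu\nu}=\delta_{\mu\nu}-k_\mu k_\nu/k^2$, we take
\begin{equation*}
k^2D_{\mu\nu\rho\sigma}=P_{\mu\nu\rho\sigma}-\frac{\delta_{\mu\nu}\delta_{\rho\sigma}}{(n-1)(n-2)},\qquad
P_{\mu\nu\rho\sigma}=\frac{\theta_{\mu\rho}\theta_{\nu\sigma}+\theta_{\mu\sigma}\theta_{\nu\rho}}2-\frac{\theta_{\mu\nu}\theta_{\rho\sigma}}{n-1}.
\end{equation*}
The exchange then splits into a transverse traceless (TT) part and a trace part,
\begin{equation}
\Delta S=-\frac{\kappa^2}8\int_k\frac{t_{\mu\nu}P_{\mu\nu\rho\sigma}t_{\rho\sigma}}{k^2}+\frac{\kappa^2}{8(n-1)(n-2)}\int_k\frac{\Theta(-k)\Theta(k)}{k^2},
\label{split}
\end{equation}
where $t_{\mu\nu}=\pd_\mu\phi\cdot\pd_\nu\phi$. In the trace $\Theta$ we have dropped a term proportional to $\phi\cdot E$, which leaves
\begin{equation}
\Theta=(n-1)(\xi_0-\xi_c)\Box\phi^2-M^2\phi^2-2\eps\frac{\lambda_0}{4!}(\phi^2)^2-n\rho_0,\qquad\xi_c=\frac{n-2}{4(n-1)}.
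\label{Theta}
\end{equation}
Since $P$ is transverse, a TT graviton attached to a scalar line of momentum $l$ gives the vertex $\kappa\,l_\mu l_\nu$.

\subsection{The counterterms}
\label{sec:ct}

We use the following known result \cite{Collins,BrownCollins,JackOsborn}. The operator $T_{\mu\nu}$ is finite to all orders in $\lambda$ once $\xi_0$ is renormalized. The renormalized value $\eta$ of $\xi_0-\xi_c$ obeys $\mu\,d\eta/d\mu=\gamma_m\eta+O(\alpha^2)$, with an inhomogeneous term independent of $\eta$. The flat space functions are
\begin{equation}
\beta\equiv\mu\frac{d\alpha}{d\mu}=b\alpha^2+\dots,\qquad b=\frac{N+8}3,\qquad\gamma_m\equiv\mu\frac{d\ln m^2}{d\mu}=\frac{N+2}3\alpha+\dots
\end{equation}
This removes all divergences of subgraphs with one external graviton. Counterterms with two external gravitons give scaleless tadpoles. What remains are the 1PI graphs that contain the graviton line. With $e$ scalar legs and $L$ loops, such a graph has degree of divergence $6-e$ and is of order $\lambda^{L+e/2-2}$.

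The field equations eliminate $(\Box\phi)^2$, $m^2(\pd\phi)^2$ and $\phi^2(\pd\phi)^2$. The term $m^4\phi^2$ disappears when amplitudes are written in terms of the pole mass. So we need only the interactions
\begin{equation}
\Delta\mathcal L=\kappa^2\big[x_1(\pd\phi^2)^2+\lambda x_2(\phi^2)^3+m^2x_3(\phi^2)^2\big].
\label{basis}
\end{equation}
For $N=1$ the first operator is redundant too, and $x_1$ is omitted. The operators (\ref{basis}) give independent contact amplitudes. Their counterterms are therefore fixed by the S matrix, once its universal soft graviton factor is divided out. In particular, they are the same in the two theories and in every gauge.

The coupling $\eta$ is redundant. Because $(N+2)/(N+8)$ is not an integer, its equation has a unique power series solution $\eta_*(\alpha)=O(\alpha)$. Let $[\phi^2]$ be the renormalized operator and $\Theta_*$ the trace at $\eta=\eta_*$. Taking $\eta=\eta_*+\delta\eta$ changes (\ref{split}) by
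\begin{equation}
\frac{\kappa^2}{8(n-2)}\int d^nx\,\Big\{(n-1)\,\delta\eta^2\,(\pd[\phi^2])^2-2\,\delta\eta\,\big([\phi^2]-\langle[\phi^2]\rangle\big)\Theta_*\Big\}.
\label{contact}
\end{equation}
These are the contact terms studied in Ref.~\cite{Hill}. The term with $\langle[\phi^2]\rangle$ generates a finite dilatation, and the rest reduces to (\ref{basis}) and a mass shift. Any value of $\xi$, minimal coupling included, is thus equivalent to $\eta=\eta_*$ with other values of $x$ and another unit of length.

With $\eta=\eta_*$, the vector $x=(x_1,x_2,x_3)$ obeys
\begin{equation}
\mu\frac{dx}{d\mu}=\gamma(\alpha)x+j(\alpha),\qquad\gamma=\sum_{L\ge1}\alpha^L\gamma^{(L)},\qquad j=\sum_{L\ge1}\alpha^Lj^{(L)},
\label{RG}
\end{equation}
where $L$ counts loops. The matrix $\gamma$ is a flat space quantity, and $j$ is the gravitational running. The quartic coupling is $\lambda+4!\,\kappa^2m^2x_3$, so the gravitational correction to its beta function is $\delta\beta_\lambda=4!\,\kappa^2m^2j_3$.

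\subsection{The scheme independent part of the running}
\label{sec:nf}

The matrix $\gamma^{(1)}$ is triangular. Indeed, $x_3$ comes with $m^2$ and never feeds into $x_1$ or $x_2$, and a six-leg vertex contributes to the one-loop four-point function only through a tadpole. We need the diagonal entries, which are known (see, e.g., Ref.~\cite{Jenkins}) and quickly derived.

Linearizing $\mu\,dV/d\mu=V_{ij}V_{ij}/32\pi^2$, where $V_{ij}=\pd_i\pd_jV$, shows that the coefficient of $(\phi^2)^p$ runs at the rate $\frac13p(N+6p-4)\alpha$. Subtracting the running of the prefactors $\lambda$ and $m^2$ gives $\gamma^{(1)}_{22}=(2N+34)/3$ and $\gamma^{(1)}_{33}=(N+14)/3$.

For $x_1$ we set $m=0$. The contact amplitude is $8\kappa^2x_1\mathcal A$, with
\begin{equation}
\mathcal A=s\,\delta_{ij}\delta_{kl}+t\,\delta_{ik}\delta_{jl}+u\,\delta_{il}\delta_{jk}.
\end{equation}
In the $s$-channel bubble, the constant quartic vertex averages $t$ and $u$ to $-s/2$. Contracting the indices gives $\frac13\alpha s[(N+1)\delta_{ij}\delta_{kl}-\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}]$. The three channels and the two orderings of the vertices add up to $\frac23(N+2)\alpha\mathcal A$.

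The eigenvalues of $\gamma^{(1)}/b$ are therefore
\begin{equation}
r_1=2-\frac{12}{N+8},\qquad r_2=2+\frac{18}{N+8},\qquad r_3=1+\frac6{N+8}.
\label{r}
\end{equation}

Now make the finite renormalization $x\to x-f(\alpha)$, with $f=\sum_{k\geq0}f^{(k)}\alpha^k$. It changes the running according to
\begin{equation}
j\to j+\gamma f-\beta f' .
\label{shift}
\end{equation}
The new $j$ vanishes at order $\alpha^{k+1}$ if
\begin{equation}
\big(kb-\gamma^{(1)}\big)f^{(k)}=j^{(k+1)}+\text{terms involving }f^{(0)},\dots,f^{(k-1)}.
\label{rec}
\end{equation}
This has a unique solution unless $k$ is one of the numbers (\ref{r}), which is the condition of Ref.~\cite{Anselmi}.

For $N\ge1$ we have $1<r_3<2$. Hence the third component of (\ref{rec}) can always be solved with $f_1=f_2=0$. \emph{For every $N$, a redefinition of $\lambda$ alone removes $\delta\beta_\lambda$ at all loop orders.}

Next, $r_1$ is an integer only if $N+8$ divides $12$, and $r_2$ only if $N+8$ divides $18$. The exceptional cases are
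\begin{center}
\begin{tabular}{c|c|c|c}
$N$&operator&integer eigenvalue $r$&loop order $r+1$\\\hline
$1$&$\phi^6$&$4$&$5$\\
$4$&$(\pd\phi^2)^2$&$1$&$2$\\
$10$&$(\phi^2)^3$&$3$&$4$
\end{tabular}
\end{center}
\emph{For all other $N$ there is a unique $f$ that sets $j=0$ to all orders.}

In each exceptional case $r$ is a simple eigenvalue and the only integer one. Let $\hat e$ be the unit vector of the coupling in the table. Let $y^{(0)}$ be the corresponding left eigenvector of $\gamma^{(1)}$, which by triangularity can be normalized to $y^{(0)}\cdot\hat e=1$. The equation $\beta y'+y\gamma=0$ has a unique solution $y=\alpha^{-r}\sum_{k\ge0}y^{(k)}\alpha^k$, because $(k-r)b+\gamma^{(1)}$ is invertible for $k\geq1$. Define
\begin{equation}
I_N=\mathop{\rm Res}_{\alpha=0}\;\frac{y\cdot j}{\beta}\,d\alpha .
\label{I}
\end{equation}
Under (\ref{shift}) this one-form changes by $-d(y\cdot f)$, which has no residue. A linear change $x\to(1+O(\alpha))x$ is compensated by $y$, and a change $\alpha\to\alpha+O(\alpha^2)$ does not affect a residue. So $I_N$ is scheme independent.

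It is also the only invariant of $j$. At $k=r$, equation (\ref{rec}) can be solved up to a multiple of $\hat e$, and at every other $k$ it can be solved exactly. This brings $j$ to the form $j=b\,I_N\,\alpha^{r+1}\hat e$. Finally, (\ref{RG}) gives $d(y\cdot x)/d\alpha=y\cdot j/\beta$, so $I_N$ is the coefficient of $\ln\alpha$ in $y\cdot x$.

\subsection{The two-loop contribution and the $O(4)$ model}
\label{sec:two}

We now compute $j_1$ through two loops, for any $N\geq2$. It does not depend on the mass, so we set $m=0$.

The trace part does not contribute. Here $\Theta=O(\lambda)$, so the trace part starts at order $\lambda^2$. At that order the terms with $\Box\phi^2$ are finite contact terms. The remaining 1PI four-point graph has a simple pole and is multiplied by $\eps^2$.

Consider then the TT part. Suppose that the graviton ends on an external leg of momentum $p$. The graph has the form $p_\mu p_\nu X_{\mu\nu}$, with $X$ traceless. The overall divergence of a four-point graph is quadratic in the momenta, so it would require a constant traceless $X_{\mu\nu}$. Rotational invariance forbids this. The argument covers all the one-loop four-point graphs, so $j^{(1)}_1=0$, in agreement with Refs.~\cite{GM,Baratella}. Two-point counterterms are proportional to $(\Box\phi)^2$ and do not affect $x_1$.

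At two loops we are left with both ends of the graviton on internal lines. A tadpole loop carrying one TT vertex vanishes, since it depends on $k$ alone. The only remaining graphs are the corrections $\delta B$ to the bubble $B(p)=\int_l1/[l^2(l+p)^2]$ in the one-loop effective action $-\frac14\int_pV_{ij}(-p)B(p)V_{ij}(p)$. There are two kinds.

\paragraph{Self-energy graphs.} At $n=4$, the angular average of $P$ is $5/9$ times the projector on traceless symmetric tensors. The self-energy is thus
\begin{equation}
\Sigma(l)=\kappa^2\int_k\frac{l_\mu l_\nu P_{\mu\nu\rho\sigma}l_\rho l_\sigma}{k^2(k+l)^2}=\frac{\kappa^2}{16\pi^2}(l^2)^{2-\eps}\Big[\frac5{12\eps}+O(1)\Big].
\label{Sigma}
\end{equation}
Its counterterm gives a scaleless integral when inserted in the bubble. We also have $\int_l(l^2)^{-\eps}/(l+p)^2=-p^2/64\pi^2+O(\eps)$. The two insertions of $\Sigma$ therefore give
\begin{equation}
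2\int_l\frac{\Sigma(l)}{l^4(l+p)^2}=-\frac5{24\eps}\frac{\kappa^2p^2}{(16\pi^2)^2}+\text{finite}.
\label{SE}
\end{equation}

\paragraph{Exchange graph.} Put $H_{\mu\nu}=P_{\mu\nu\rho\sigma}l_\rho l_\sigma$ and $w=1/(A_1A_2)$, where $A_1=l^2$ and $A_2=(l+k)^2$. With $Y_{\mu\nu}(l)=H_{\mu\nu}w$, the graph is
\begin{equation*}
X(p)=\kappa^2\int_k\frac1{k^2}\int_lY_{\mu\nu}(l-p/2)\,Y_{\mu\nu}(l+p/2).
\end{equation*}
Its only subdivergence is that of the $l$ loop, whose counterterm graph is scaleless. The pole thus comes from the $p^2$ term of the expansion at large $k$. After averaging over the direction of $k$, this term of the $l$ integral is $-\frac18p^2\int_l(\pd_\rho Y_{\mu\nu})^2$. It converges, so we evaluate it at $n=4$.

As $H_{\mu\nu}$ is harmonic in $l$, integration by parts gives $\int_l(\pd Y)^2=\int_lH^2(\pd w)^2$. If $l_\perp$ is the part of $l$ orthogonal to $k$, then
\begin{equation*}
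H^2=\frac{n-2}{n-1}\,l_\perp^4,\qquad(\pd w)^2=4w^2\Big(\frac2{A_1}+\frac2{A_2}-\frac{k^2}{A_1A_2}\Big).
\end{equation*}
Feynman parameters give
\begin{multline}
\int_l\frac{l_\perp^4}{(A_1+\sigma)^c(A_2+\sigma)^d}=\frac{n^2-1}4\,\frac{\Gamma(c+d-2-\frac n2)}{(4\pi)^{n/2}\,\Gamma(c)\Gamma(d)}\\
\times\int_0^1dz\,z^{c-1}(1-z)^{d-1}\big[\sigma+z(1-z)k^2\big]^{\frac n2+2-c-d}.
\label{master}
\end{multline}
At $\sigma=0$ and $n=4$ this equals $\frac{15}{16}(k^2)^{4-c-d}/16\pi^2$ for both $(c,d)=(3,2)$ and $(3,3)$. Hence
\begin{equation*}
\int_l(\pd Y)^2=\frac23\cdot4\cdot(2+2-1)\cdot\frac{15}{16}\,\frac1{16\pi^2k^2}=\frac{15}2\,\frac1{16\pi^2k^2}.
\end{equation*}
In $n$ dimensions the $k$ integrand scales as $(k^2)^{-2-\eps}$, which yields the UV pole $1/(32\pi^2\eps)$. So
\begin{equation}
X(p)=-\frac{15}{32\eps}\frac{\kappa^2p^2}{(16\pi^2)^2}+\text{finite}.
\label{X}
\end{equation}

\paragraph{Result.} Adding (\ref{SE}) and (\ref{X}), the pole of $\delta B$ has coefficient $-65/96$. The pole of the effective action is
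\begin{equation}
\frac{65}{384\eps}\frac{\kappa^2}{(16\pi^2)^2}\int d^nx\;\pd_\mu V_{ij}\,\pd_\mu V_{ij}.
\label{twoloop}
\end{equation}
Here $V_{ij}=\frac\lambda6(\phi^2\delta_{ij}+2\phi_i\phi_j)$, so that
\begin{equation*}
\pd V_{ij}\,\pd V_{ij}=\frac{\lambda^2}{36}\big[(N+6)(\pd\phi^2)^2+8\phi^2(\pd\phi)^2\big].
\end{equation*}
On shell, $\phi^2(\pd\phi)^2$ equals $-\frac12(\pd\phi^2)^2$ up to a $(\phi^2)^3$ term, and the bracket becomes $(N+2)(\pd\phi^2)^2$. An $L$-loop counterterm $C/\eps$ contributes $2LC$ to the running. Therefore
\begin{equation}
j_1=-\frac{65(N+2)}{3456}\,\alpha^2+O(\alpha^3).
\label{j1}
\end{equation}

To evaluate $I_4$ we also need $\gamma_{12}=O(\alpha^3)$. Apart from tadpoles, the only two-loop four-point graph with a $(\phi^2)^3$ vertex is the sunset with three legs at that vertex and one at the other. Its pole is proportional to the squared momentum of the single leg, so it does not renormalize $x_1$.

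For $N=4$ it follows that $y_1=\alpha^{-1}+O(1)$, $y_2=O(\alpha)$ and $y_3=0$. With $b=4$, equations (\ref{I}) and (\ref{j1}) give
\begin{equation}
I_4=-\frac{65}{2304},\qquad x_1=\alpha\Big(C-\frac{65}{2304}\ln\alpha\Big)+O(\alpha^2\ln\alpha),
\label{I4}
\end{equation}
where $C$ is an integration constant.

\subsection{The sum of all loops at large $N$}

Let $N\to\infty$ with $a=N\alpha/6$ and $\phi^2/N$ fixed. Set $a_0=N\lambda_0/96\pi^2$, and use units in which $\mu=1$ with the usual $\overline{\rm MS}$ factors understood. As in Ref.~\cite{CJP}, introduce an auxiliary field by
\begin{equation*}
V\to\rho_0+\frac12\sigma\phi^2-\frac{N(\sigma-M^2)^2}{64\pi^2a_0}.
\end{equation*}
From now on $\phi$ is the argument of the effective action, and $G=(-\Box+\sigma)^{-1}$. At leading order,
\begin{equation}
\phi^2+NG(x,x)=\frac{N(\sigma-M^2)}{16\pi^2a_0},\qquad\frac1{a_0}=\frac1a-\frac1\eps,\qquad\frac{M^2}{a_0}=\frac{m^2}a .
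\label{gap}
\end{equation}
The field $\sigma$ is finite, the field equation is $\Box\phi=\sigma\phi$, and $\mu^2da/d\mu^2=-\eps a+a^2$.

For $\xi_0=\xi_c$ the trace (\ref{Theta}) becomes
\begin{equation}
\Theta=-\frac N{32\pi^2a}\big[(\eps-a)\sigma^2+2(1-\eps)m^2\sigma\big]+\text{constant},
\label{ThetaN}
\end{equation}
which is finite. We may therefore take conformal coupling, $\xi_0-\xi_c=O(1/N)$. Graphs that are reducible in the graviton line are finite by section \ref{sec:ct}. The leading irreducible graphs are of order $N$, and they form a single loop of the graviton and of the fluctuation $\delta\sigma$.

As an operator, $\sigma=M^2+\lambda_0\phi^2/6$. So we can write (\ref{basis}), together with the mass shift, as
\begin{equation*}
\Delta\mathcal L=\KK\,U,\qquad\KK=\frac{\kappa^2N}{(16\pi^2)^2},
\end{equation*}
where $U$ is a linear combination of $(\pd\sigma)^2$, $\sigma^3$, $m^2\sigma^2$ and $m^4\sigma$. In terms of renormalized parameters $\sigma=(m^2+\lambda\phi^2/6)/(1-a/\eps)$, so minimal subtraction is the same in the two bases. A term of order $a^{L-2}$ in $U$ has $L$ loops. If $U_1$ is the residue of the simple pole of the counterterm, then at fixed $\sigma$
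\begin{equation}
\mu^2\frac{dU}{d\mu^2}=(2+a\pd_a)U_1=\frac1a\,\pd_a(a^2U_1).
\label{run}
\end{equation}
We drop field independent terms throughout.

\subsubsection{The transverse traceless part}

The vertex that mixes a TT graviton of momentum $k$ with $\delta\sigma$ must supply two indices not carried by $k$. At large $k$ it is thus proportional to a background quantity of dimension at least four, such as $\pd_\mu\pd_\nu\sigma$ or $\pd_\mu\phi\cdot\pd_\nu\phi$. It falls like $1/k^2$, up to logarithms. The loop with two such vertices converges. Two graphs remain.

In the first, the graviton joins two background fields $\phi$. By (\ref{Sigma}), its pole is $-\frac5{24\eps}\frac{\kappa^2}{16\pi^2}\int(\Box\phi)^2$. Insertions of $\sigma$ make this graph converge.

The second is a closed scalar loop, with propagator $G$, crossed by the graviton. Its self-energy subdivergence is $-\frac5{24\eps}\frac{\kappa^2}{16\pi^2}\int N\sigma^2G(x,x)$. Once this is subtracted the pole is local, and hence a combination of $(\pd\sigma)^2$ and $\sigma^3$. The first coefficient is given by (\ref{twoloop}) with $V_{ij}=\sigma\delta_{ij}$.

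To find the second, take $\sigma$ constant. We use (\ref{master}) with $c=d=1$. The $k$ and $z$ integrals are then both Euler beta functions, and per unit volume the graph is
\begin{equation*}
-\frac{\kappa^2N}4\,\frac{n-2}{n-1}\int_k\frac1{k^2}\int_l\frac{l_\perp^4}{(A_1+\sigma)(A_2+\sigma)}=\frac{\kappa^2N}{8(4\pi)^n}\,\frac{(n+1)\,\Gamma(\eps)^2\,\sigma^{n-1}}{(n-1)(n-2)(n-3)}.
\end{equation*}
Up to finite terms, this is $\KK\sigma^{3-2\eps}\big(\frac5{48\eps^2}+\frac{49}{144\eps}\big)$. Subtracting the subdivergence adds $-\KK\sigma^{3-\eps}\big(\frac5{24\eps^2}+\frac5{24\eps}\big)$. The terms $\eps^{-1}\ln\sigma$ cancel, as they must, and the local pole is $\KK\sigma^3\big(-\frac5{48\eps^2}+\frac{19}{144\eps}\big)$.

Finally, the field equation and (\ref{gap}) give
\begin{equation*}
(\Box\phi)^2+N\sigma^2G(x,x)=\frac{N\sigma^2}{16\pi^2}\Big(\frac{\sigma-m^2}a-\frac\sigma\eps\Big).
\end{equation*}
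The complete TT counterterm is therefore
\begin{equation}
U^{\rm TT}=\frac1\eps\Big[\frac{5\sigma^2(\sigma-m^2)}{24a}-\frac{19}{144}\sigma^3-\frac{65}{384}(\pd\sigma)^2\Big]-\frac{5\sigma^3}{48\eps^2}.
\label{UTT}
\end{equation}

\subsubsection{The trace part}

From (\ref{ThetaN}),
\begin{equation*}
\delta\Theta=-\frac N{16\pi^2}\,v\,\delta\sigma,\qquad v=\frac{(1-\eps)m^2-(a-\eps)\sigma}a .
\end{equation*}
The bubble chain gives $\langle\delta\sigma\,\delta\sigma\rangle=-(32\pi^2/N)\DD$, where
\begin{equation*}
\DD^{-1}(x,x')=\frac{\delta(x-x')}{a_0}+16\pi^2G(x,x')^2+\frac{32\pi^2}N\phi(x)\cdot\phi(x')\,G(x,x').
\end{equation*}
Let $G_0$ be the massless propagator. By (\ref{split}), the contribution to the effective action is
\begin{equation}
\Gamma^{\rm tr}=-\frac{16\pi^2\KK}{4(n-1)(n-2)}\int d^nx\,d^nx'\;v(x)v(x')\,G_0(x-x')\,\DD(x,x').
\label{Gtr}
\end{equation}
Both $v$ and $\DD$ are finite at each order in $a$. Poles can thus arise only when the momentum $k$ through $\DD$ is large. Since $v^2$ has dimension four, we need $\DD$ only to relative order $1/k^2$.

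Write the massless bubble as $16\pi^2B(k)=\tau/\eps$, and define the massless chain $\DD_0$:
\begin{equation*}
\tau=\frac{e^{\gamma_E\eps}\,\Gamma(1+\eps)\Gamma(1-\eps)^2}{\Gamma(2-2\eps)}\,(k^2)^{-\eps},\qquad\frac1{\DD_0}=\frac1a+\frac{\tau-1}\eps .
\end{equation*}
In the large momentum expansion \cite{Smirnov} of $G^2$ there are two regions. When both lines are hard, the identity $\int_l1/[l^4(l+k)^2]=-(n-3)B/k^2$ gives $B\,[1+2(n-3)\sigma/k^2]$. When one line is soft, we get $2G(x,x)/k^2$. The soft term combines with the $\phi\cdot\phi$ term into the left hand side of (\ref{gap}). Hence
\begin{equation*}
\DD^{-1}=\DD_0^{-1}+\frac2{k^2}\Big[\sigma\DD_0^{-1}-2\tau\sigma-\frac{m^2}a\Big]+\dots
\end{equation*}
The angular average of $1/(k+q)^2$ is $1/k^2+2\eps q^2/(nk^4)+\dots$. So the logarithmically divergent part of the double integral in (\ref{Gtr}) is
\begin{equation}
\int d^nx\int_{|k|>Q}\frac1{k^4}\Big\{\frac{2\eps}n(\pd v)^2\DD_0-2v^2\Big[\sigma\DD_0-\Big(2\tau\sigma+\frac{m^2}a\Big)\DD_0^2\Big]\Big\},
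\label{tail}
\end{equation}
with $Q$ an arbitrary fixed scale. The leading term $v^2\DD_0/k^2$ is a power divergence and has no pole. The omitted terms converge.

We now use $\tau$ as the integration variable. Define
\begin{equation}
\mathcal R(\eps)=\frac{\Gamma(2-2\eps)}{4(3-2\eps)(1-\eps)\,\Gamma(2-\eps)\,\Gamma(1+\eps)\,\Gamma(1-\eps)^2}.
\label{R}
\end{equation}
Then the measure becomes
\begin{equation*}
\frac{16\pi^2}{4(n-1)(n-2)}\int_{|k|>Q}\frac1{k^4}\;\longrightarrow\;\frac{\mathcal R(\eps)}2\int_0^{\tau(Q)}\frac{d\tau}\eps .
\end{equation*}
The integrals are elementary, because $d\DD_0/d\tau=-\DD_0^2/\eps$ and $\tau=\eps/\DD_0-\eps/a_0$. At the lower end $\DD_0=a_0$. At the upper end $\DD_0$ is regular at $\eps=0$, order by order in $a$. With $\ell=-\ln(1-a/\eps)$, and up to regular terms,
\begin{equation*}
\int\frac{d\tau}\eps\,\DD_0=\ell,\qquad\int\frac{d\tau}\eps\,\DD_0^2=a_0,\qquad\int\frac{d\tau}\eps\,\tau\DD_0^2=\eps\ell .
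\end{equation*}
The poles do not depend on $Q$. The term $v^2m^2a_0/a$ has only field independent poles, since $(a-\eps)a_0=-a\eps$. The complete trace counterterm is therefore
\begin{equation}
U^{\rm tr}=\text{pole part of}\;\;\mathcal R(\eps)\Big[\frac\eps{4-2\eps}(\pd v)^2-(1-2\eps)\,\sigma v^2\Big]\sum_{L\geq1}\frac{a^L}{L\,\eps^L}.
\label{Utr}
\end{equation}

\subsubsection{The running}

For any $h$ regular at the origin, the coefficient of $1/\eps$ in $h(\eps)\,\ell$ is $\int_0^ah(t)\,dt$. So
\begin{equation*}
a^2U^{\rm tr}_1=\int_0^adt\,\mathcal R(t)\Big\{\frac{t(a-t)^2}{4-2t}(\pd\sigma)^2-(1-2t)\,\sigma\big[(1-t)m^2-(a-t)\sigma\big]^2\Big\}.
\end{equation*}
Inserting this and (\ref{UTT}) in (\ref{run}) gives the running at all loop orders:
\begin{equation}
\begin{aligned}
\mu^2\frac{dU}{d\mu^2}={}&\Big[-\frac{65}{192}+\frac1a\int_0^adt\,\mathcal R(t)\,\frac{t(a-t)}{2-t}\Big](\pd\sigma)^2\\
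&+\Big[\frac5{24a}-\frac{19}{72}-\frac2a\int_0^adt\,\mathcal R(t)(1-2t)(a-t)\Big]\sigma^3\\
&+\Big[-\frac5{24a}+\frac2a\int_0^adt\,\mathcal R(t)(1-2t)(1-t)\Big]m^2\sigma^2\\
&-\frac{(1-2a)(1-a)^2\,\mathcal R(a)}a\;m^4\sigma .
\end{aligned}
\end{equation}
\vspace{-1.2em}
\begin{equation}
\text{In the basis (\ref{basis}), }\quad\mu\frac{d\,\Delta\mathcal L}{d\mu}\Big|_{U=0}=2\KK\,\mu^2\frac{dU}{d\mu^2}\Big|_{\sigma=m^2+\lambda\phi^2/6}.
\label{J}
\end{equation}
The coefficient of $(\phi^2)^2/4!$ in this expression is
\begin{equation}
\delta\beta_\lambda=\frac{\kappa^2m^2\lambda}{16\pi^2}\Big\{\frac{10}3-\frac{19}3a+16\int_0^adt\,\mathcal R(t)(1-2t)(1+2t-3a)\Big\}.
\label{dbeta}
\end{equation}
We have $12\mathcal R(t)=1+\frac23t-\frac59t^2+\big(2\zeta(3)-\frac{64}{27}\big)t^3+\dots$. Through five loops, the braces therefore equal
\begin{equation*}
\frac{10}3-5a-\frac{32}9a^2+\frac{52}{81}a^3+\Big(\frac{68}{81}+\frac23\zeta(3)\Big)a^4+\dots
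\end{equation*}
The function $\mathcal R$ is regular at $t=1$, and its first singularity is a double pole at $t=3/2$. The series converges for $|a|<3/2$.

\section{Discussion}

We first check (\ref{split}) against Ref.~\cite{GM}. Take $N=1$ and $\xi_0=0$, so that $\Theta=(\frac12k^2-M^2)\phi^2$ at $n=4$. Let $\chi$ be the fluctuation of $\phi$. At one loop, the irreducible trace graphs give
\begin{equation*}
\frac{\kappa^2}{48}\Big\langle(\phi\chi)\,\frac{(k^2-2M^2)^2}{k^2}\,(\phi\chi)\Big\rangle .
\end{equation*}
The pole of $\langle\chi^2\rangle$ is $-V''/16\pi^2\eps$, and $(V''+2M^2)\phi=3V'$. On shell, the pole of these graphs is thus
\begin{equation*}
\frac{\kappa^2}{48\cdot16\pi^2\eps}\big[V'^2+(V''+2M^2)^2\phi^2\big]=\frac5{24\eps}\frac{\kappa^2}{16\pi^2}V'^2 .
\end{equation*}
It cancels the TT pole $-\frac5{24\eps}\frac{\kappa^2}{16\pi^2}(\Box\phi)^2$. This is the cancellation of the 1PI divergences found in Ref.~\cite{GM}. The one-loop divergence left in that paper is the renormalization of $\xi$.\footnote{The counterterm $\delta\xi=-\alpha/12\eps$, inserted in (\ref{split}), gives the vertex $\kappa^2\delta\xi\,(\frac s2+m^2)$ in the $s$ channel. The three channels add up to $5\kappa^2m^2\delta\xi$. We thus find $5/12$ for the coefficient given as $1/2$ in Ref.~\cite{GM}. The conclusions of that paper are unaffected.}

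The conclusion of Ref.~\cite{GM} about $\beta_\lambda$ survives at all loop orders. The correction (\ref{dbeta}) is gauge independent and is the same in Unimodular Gravity and General Relativity. Yet at every finite $N$ a redefinition of $\lambda$ removes $\delta\beta_\lambda$, so its sign cannot support a claim of asymptotic freedom. For $N\neq1,4,10$ more is true. The choice $x=f(\alpha)$ is stable under renormalization, so at order $\kappa^2$ the scalar S matrix can be renormalized with no new parameter. Any other solution differs from this one by a solution of the flat space equation.

The conclusion does not extend to gravitational running in general. In the $O(4)$ model no choice of $x$ as a power series in $\alpha$ is stable. At high energy and fixed angle, the UV logarithms are resummed by taking $\mu^2\sim s$. By (\ref{I4}), the amplitude of $\phi+\phi\to\phi+\phi$ then contains
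\begin{equation*}
-\frac{65}{288}\,\kappa^2\,\alpha\ln\alpha\;\big(s\,\delta_{ij}\delta_{kl}+t\,\delta_{ik}\delta_{jl}+u\,\delta_{il}\delta_{jk}\big),\qquad\alpha=\alpha(\sqrt s).
\end{equation*}
The coefficient does not depend on the gauge, on the scheme, on $\xi$, or on which of the two theories is used. No choice of the local couplings (\ref{basis}) cancels this term, and it is distinct from the infrared logarithms due to soft gravitons.

As $N\to\infty$, all three numbers (\ref{r}) approach integers, and logarithms of the same kind appear. For instance, the running of the $\sigma^3$ coefficient in $U$ is $\frac5{24a}-\frac{19}{72}-\frac a{12}+O(a^2)$. Its three-loop term integrates to $-\frac1{12}\ln a$. This term is produced by the exchange of the conformal mode between two insertions of the trace anomaly in (\ref{ThetaN}).

Our results are perturbative in $\lambda$, are limited to order $\kappa^2$, and do not include gauge or Yukawa couplings. We have not computed $I_1$ and $I_{10}$, which require five and four loops. Either may vanish. For the single scalar of Ref.~\cite{GM}, $I_1$ is the only scheme independent gravitational running that the interactions can have at this order.

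\end{document}
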